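# Network Compression: Best-Case Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asnani, Shomorony, Avestimehr and Weissman proved that, on any memoryless network with quadratic distortion, no correlated source is harder to communicate than the Gaussian source with its covariance. We determine how much easier it can be, by extending the Shannon lower bound to arbitrary networks. (a) When each source has one destination, we characterize exactly the independent Gaussian sources that are at least as easy as a given source on every network. The largest gain over the independent Gaussian source with the same variances is $\exp(2\mathrm D+2\mathrm C)$, where $\mathrm D$ is the relative entropy to that source and $\mathrm C$ is Wyner's common information. (b) When sources are multicast to any number of destinations at different qualities, the same lower bound holds within a factor of two, and the factor tends to one at high resolution. The proofs convert a code for an arbitrary source into a code for a Gaussian one, and construct networks on which the conversion cannot be improved. Relative entropy alone does not control the gain, even on a Gaussian multiple-access channel.

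## I. Introduction

A Gaussian model for a data source is useful if it is safe, so that designs based on it work for the true source, and accurate, so that knowledge of the true source would not allow much better designs. For a single link, Shannon [3] established both properties. A source of variance $\sigma^2$ and entropy power $\mathsf N$ satisfies
$$\tfrac12\log(\mathsf N/D)\le R(D)\le \tfrac12\log(\sigma^2/D),\qquad D\le\sigma^2 .$$
Thus it lies between two Gaussian sources.

The right-hand inequality has a network counterpart. Building on Shomorony and Avestimehr [2], Asnani et al. [1] showed that a code for jointly Gaussian sources can be converted into a code for any sources with the same covariance. Their argument needs no description of the distortion region, which is unknown for most networks. It shows that the Gaussian model is safe, but says nothing about its accuracy.

Counterparts of the left-hand inequality are known for particular problems. Zamir [4] obtained one for two descriptions, and Zamir and Berger [5] for distributed source coding at high resolution. For independent sources with one destination each, separation is optimal [6], and the question reduces to Shannon's. For multicast, separation gives approximations whose factors grow with the number of destinations [6], [7]. For correlated sources on a multiple-access channel, necessary conditions have been derived by conditioning on a variable that makes the sources independent [9], [10], as in Wyner's common information [8].

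We address two questions about general networks.

- **Question 1:** Which independent Gaussian sources are at least as easy as a given correlated source on every network? How large can the gain over the Gaussian model be?
- **Question 2:** Does such a comparison hold, with a loss independent of the network, when a source is delivered to many destinations at different qualities?

We answer the first question exactly and the second affirmatively. The answer involves a term that is absent from the single-link theory: dependence among the sources is worth Wyner's common information in addition to its relative entropy.

Our code conversion hides the true source inside a simulated one, by adding a point of a random constellation. A destination that estimates the simulated source well can identify this point and subtract it. The idea comes from modulo-lattice modulation [11], and we implement it with Poisson processes as in [12], [13]. With one destination per source, the same bound could be obtained from the separation argument of [6] after conditioning. The main new results are the optimality of that bound and its extension to multicast.

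Section II states the results, and Section III lists the ingredients of the proofs. Section IV gives the code conversion, Section V constructs the extremal networks, and Section VI concludes.

## II. Problem Formulation and Main Results

Logarithms are natural, and bold letters denote blocks of samples. A *source* is an i.i.d. sequence of copies of $X=(X_1,\dots,X_k)$, where each $X_i$ has mean zero, finite variance $\sigma_i^2$ and finite differential entropy. We write $G_v$ for the source with independent Gaussian components of variances $v=(v_1,\dots,v_k)$, and $G_{\mathbf K}$ for the Gaussian source with covariance $\mathbf K$.

**Definition 1.** A *memoryless network* has finitely many nodes with standard Borel input and output alphabets. At each time, a fixed kernel produces the outputs from the current inputs. Source node $i$ observes $X_i$. Each node $j$ in a set of destinations, disjoint from the source nodes, wants one component $X_{i(j)}$. The network is *unicast* if each component is wanted by exactly one destination, as in [1].

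**Definition 2.** In a code of block length $n$, the input of each node at each of $n$ times is a measurable function of its past outputs and, for a source node, of its source block. Destination $j$ then forms an estimate $\hat{\mathbf X}_j$, with distortion $\frac1n\mathsf E\|\hat{\mathbf X}_j-\mathbf X_{i(j)}\|^2$. The *distortion region* $\mathcal D(X)$ is the closure of the set of tuples that dominate the distortions of some code.

By time sharing, $\mathcal D(X)$ is convex. Multiplying $X_i$ by $c$ multiplies the corresponding coordinates by $c^2$. Average input costs, such as powers, may be included as further coordinates. Our conversion preserves them.

**Definition 3.** A random variable $W$ *splits* $X$ if $X_1,\dots,X_k$ are conditionally independent given $W$. The conditional entropy power and Wyner's common information are
$$\mathsf N(X_i|W)=\frac{e^{2h(X_i|W)}}{2\pi e},\qquad \mathrm C(X)=\inf_{W\text{ splits }X}I(X;W),$$
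where $h(X_i|W)=h(X_i)-I(X_i;W)$. For constant $W$ we write $\mathsf N(X_i)$.

**Theorem 1 (Main Result 1: Best Case for Unicast Networks).** *For a source $X$ and $v\in(0,\infty)^k$, the following are equivalent:*

1. *$\mathcal D(X)\subseteq\mathcal D(G_v)$ on every unicast network.*
2. *Some $W$ splits $X$ and satisfies $v_i\le\mathsf N(X_i|W)$ for all $i$.*

*If 2 fails, then 1 fails on a single-hop network with finite alphabets, at arbitrarily small distortions.*

**Note 1.** For $X=G_{\mathbf K}$, condition 2 says that $\operatorname{diag}(v)\preceq\mathbf K$. Indeed, for a splitting $W$ the matrix $\mathsf E\operatorname{Cov}(X|W)\preceq \mathbf K$ is diagonal, and its entries bound the conditional entropy powers. Conversely, one can write $X=W+G_v$ with $W$ an independent Gaussian vector.

On a unicast network let $\Delta(X)=\inf\{\prod_iD_i:D\in\mathcal D(X)\}$. Let $\Gamma(X)$ be the least constant such that $\Delta(G_{\sigma^2})\le\Gamma(X)\Delta(X)$ on every unicast network, where $\sigma^2=(\sigma_1^2,\dots,\sigma_k^2)$. Set $\Gamma(X)=\infty$ if there is no such constant.

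**Corollary 1.** $\ \frac12\log\Gamma(X)=\mathrm D(P_X\|P_{G_{\sigma^2}})+\mathrm C(X)$.

Our second result allows arbitrary multicast demands.

**Theorem 2 (Main Result 2: Shannon Lower Bound for Every Network).** *Let $W$ split $X$, with $\mathsf N_i=\mathsf N(X_i|W)>0$ for all $i$. Let $S$ be any source, with variances $s_i^2$, and fix $\theta_i\in(0,\mathsf N_i)$. On every network, $D\in\mathcal D(X)$ implies $D'\in\mathcal D(S)$, where for $i=i(j)$*
$$D'_j=\begin{cases}\dfrac{s_i^2D_j}{\mathsf N_i-\theta_i+D_j},&D_j\le\theta_i,\\[2mm] s_i^2,&D_j>\theta_i.\end{cases}\tag{1}$$
*In particular, $(c\,s_i^2D_j/\mathsf N_i)_j\in\mathcal D(S)$, with $c=2$ on every network and $c=1$ on unicast networks.*

**Note 2.** Let $X$ have covariance $\mathbf K$. Taking $S=G_{\mathbf K}$ and using [1, Theorem 1] for the first inclusion, we obtain, in the setting of [1],
$$\mathcal D(G_{\mathbf K})\subseteq\mathcal D(X)\subseteq\{D:(\sigma_i^2D_i/\mathsf N_i)_i\in\mathcal D(G_{\mathbf K})\}.$$
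Thus every Gaussian outer bound gives an outer bound for $X$. If $\mathbf K$ is nonsingular, the largest gain of $X$ over $G_{\mathbf K}$ lies between $\Gamma(X)/\Gamma(G_{\mathbf K})$ and $\Gamma(X)$. It is therefore finite exactly when both terms in Corollary 1 are finite.

**Note 3.** Consider multiple descriptions of a scalar source $X$, with any number of descriptions and any distortion constraints on their subsets. By Theorem 2, every code for $X$ can be matched by a code for the Gaussian source of variance $\mathsf N(X)/2$. The same holds for broadcasting to any number of receivers.

For independent components, the factor of two disappears at high resolution, and the comparison holds in both directions.

**Theorem 3.** *Let $X$ have independent components, and let $v_i=\mathsf N(X_i)$. For every $\epsilon>0$ there is $\delta>0$, depending only on $X$ and $\epsilon$, such that on every network, for all tuples $D$ with entries at most $\delta$,*
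$$D\in\mathcal D(X)\Rightarrow(1+\epsilon)D\in\mathcal D(G_v),\qquad D\in\mathcal D(G_v)\Rightarrow(1+\epsilon)D\in\mathcal D(X).$$

The common-information term cannot be dropped, even if only Gaussian channels are considered.

**Theorem 4.** *For all $\eta>0$ and $\Lambda<\infty$ there is a pair $X$ of uncorrelated standard Gaussian variables with $\mathrm D(P_X\|P_{G_{(1,1)}})\le\eta$, and a two-user Gaussian multiple-access channel with finitely many parallel subchannels, such that $\Delta(G_{(1,1)})\ge\Lambda\Delta(X)>0$.*

## III. Overview of Proof Ingredients

We state four lemmas here and prove them in the appendices.

A code for $X$ is guaranteed to work only on inputs with the law of $X$. The first lemma produces exactly this law from an arbitrary vector, by adding a point of a random constellation. It is a translated form of the Poisson functional representation [12], [13].

**Lemma 1 (Embedding Lemma).** *Let $\Pi$ be a Poisson process on $\mathbb R^L\times(0,\infty)$ with Lebesgue intensity. Fix $\mathbf s\in\mathbb R^L$ and a probability density $q$. Let $(\mathbf U,T)$ be the point of $\Pi$ that minimizes $t/q(\mathbf u+\mathbf s)$. Then $\mathbf X=\mathbf U+\mathbf s$ has density $q$, and $\tau=T/q(\mathbf X)$ is a unit exponential variable independent of $\mathbf X$. Given $(\mathbf U,T)$, the other points form a Poisson process with intensity at most Lebesgue measure.*

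The high-resolution arguments use the fact that a small perturbation cannot increase entropy by much.

**Lemma 2 (Continuity Lemma).** *If $S$ has finite variance and finite differential entropy, then the supremum of $h(S+Z)$ over $Z$ independent of $S$ with $\mathsf EZ^2\le\delta$ tends to $h(S)$ as $\delta\to0$.*

To construct extremal networks, we pass to finite alphabets. Let $[x]_m$ be the cell containing $x$ in the partition of $\mathbb R$ into intervals of length $2^{-m}$ covering $[-m,m)$ and two half-lines. We apply this map componentwise.

**Lemma 3 (Compactness Lemma).** *If $W_m$ splits $[X]_m$ for every $m$, then some $W$ splits $X$ and, along a subsequence, $I(X_i;W)\le\liminf_m I([X_i]_m;W_m)$ for all $i$.*

The last lemma provides a reward $g$ on tuples of channel inputs. With this reward, independent inputs fall short of the dependent law by the amount that a splitting variable costs.

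**Lemma 4 (Duality Lemma).** *Let $A=(A_1,\dots,A_k)$ take finitely many values and have law $P$. The set*
$$\mathcal I(A)=\{r\in\mathbb R^k:\text{some }W\text{ splits }A\text{ with }I(A_i;W)\le r_i\text{ for all }i\}$$
*is closed and convex. For a probability vector $\lambda$, let $\iota_\lambda(A)=\min_{r\in\mathcal I(A)}\lambda\cdot r$. For every $\epsilon>0$ there is a function $g$ such that every product law $\mu=\otimes_i\mu_i$ satisfies*
$$\sum_i\lambda_iH(\mu_i)+\mathsf E_\mu g\le\sum_i\lambda_iH(A_i)-\iota_\lambda(A)+\mathsf E_Pg+\epsilon.\tag{2}$$

## IV. Code Conversion on a Given Network

The source nodes use a shared sequence of copies of $W$ to generate $X$ without communicating. Each embeds its own source $S_i$ by Lemma 1. The network then runs the code for $X$ unchanged. After removing the constellation point, each destination sees $S_i$ plus its own estimation error, and this error is independent of $S$.

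**Proposition 1.** *Let $W$ split $X$, with every $h(X_i|W)$ finite. Take a code for $X$ with block length $n$, finite distortions $D_j$ and errors $\mathbf E_j=\hat{\mathbf X}_j-\mathbf X_{i(j)}\in\mathbb R^n$. Let $S$ be a source with variances $v_i$, independent of these errors. Call a destination $j$, with $i=i(j)$, good if*
$$h(S_i^n+\mathbf E_j)<n\,h(X_i|W).\tag{3}$$
*Then $\mathcal D(S)$ contains the tuple whose entries are $v_iD_j/(v_i+D_j)$ at good destinations and $v_i$ elsewhere.*

*Proof.* We use $m$ consecutive blocks of the given code and put $L=mn$. For the moment, all nodes share i.i.d. copies $W_1,\dots,W_L$ of $W$ and Poisson processes $\Pi_1,\dots,\Pi_k$ as in Lemma 1. These are independent of one another, of $S$ and of the network.

*Encoding.* Since $h(X_i|W)$ is finite, a conditional density $p_i(x|w)$ exists and $\log p_i(X_i|W)$ is integrable. Set
$$q_i(\mathbf x)=\prod_{t=1}^Lp_i(x_t|W_t).$$
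Source node $i$ applies Lemma 1 to $\Pi_i$, $q_i$ and its block $\mathbf S_i$. It obtains $(\mathbf U_i,T_i)$ and $\mathbf X_i=\mathbf U_i+\mathbf S_i$.

Given $(\mathbf S,\mathbf W)$, the vectors $\mathbf X_i$ are independent with densities $q_i$, which do not depend on $\mathbf S$. Since $W$ splits $X$, the block $\mathbf X$ is exactly i.i.d. with law $P_X$ and is independent of $\mathbf S$.

All nodes now run the given code $m$ times. Destination $j$ obtains $\hat{\mathbf X}_j\in\mathbb R^L$ with
$$\hat{\mathbf X}_j-\mathbf U_i=\mathbf S_i+\mathbf E_j^{(m)},\tag{4}$$
where $\mathbf E_j^{(m)}$ consists of $m$ independent copies of $\mathbf E_j$ and is independent of $\mathbf S$.

*Decoding.* A destination that is not good outputs zero. For a good destination, let $f$ be the density of $S_i^n+\mathbf E_j$. Its entropy is finite, since it is at least $nh(S_i)$. Choose $b$ with
$$h(S_i^n+\mathbf E_j)/n<b<h(X_i|W),$$
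and define
$$B=\Big\{(\mathbf y_1,\dots,\mathbf y_m)\in(\mathbb R^n)^m:\ \prod_{\ell}f(\mathbf y_\ell)\ge e^{-Lb},\ \ \sum_\ell\|\mathbf y_\ell\|^2\le L(v_i+D_j+1)\Big\}.$$
The volume of $B$ is at most $e^{Lb}$. By the law of large numbers, the vector in (4) lies in $B$ with probability tending to one.

Among the points $(\mathbf u,t)\in\Pi_i$ with $\hat{\mathbf X}_j-\mathbf u\in B$, the destination selects the one with least $t$. It outputs $\beta(\hat{\mathbf X}_j-\mathbf u)$, where $\beta=v_i/(v_i+D_j)$.

*Error probability.* If the vector in (4) lies in $B$, a wrong selection requires another point with $t<T_i$ and $\mathbf u\in\hat{\mathbf X}_j-B$. Condition on $\mathbf S$, $\mathbf W$, all the pairs $(\mathbf U_{i'},T_{i'})$ and $\hat{\mathbf X}_j$. The network sees the Poisson processes only through $\mathbf X$, so the last statement of Lemma 1 still applies. The conditional probability of such a point is therefore at most
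$$e^{Lb}T_i=e^{Lb}\,\tau_i\,q_i(\mathbf X_i),$$
where $\tau_i$ is a unit exponential variable. Since $-L^{-1}\log q_i(\mathbf X_i)\to h(X_i|W)>b$ in probability, this bound tends to zero in probability. Hence the selection is correct with probability tending to one.

*Distortion.* When the selection is correct, the error is $\beta\mathbf E_j^{(m)}-(1-\beta)\mathbf S_i$. The mean square of this vector per sample is
$$\beta^2D_j+(1-\beta)^2v_i=\frac{v_iD_j}{v_i+D_j}.$$
Otherwise the squared error per sample is at most $2\|\mathbf S_i\|^2/L+2(v_i+D_j+1)$. These variables are uniformly integrable, so wrong selections contribute $o(1)$.

*Removing the shared randomness.* Almost every realization of $(\mathbf W,\Pi_1,\dots,\Pi_k)$ defines a deterministic code, whose distortion tuple lies in $\mathcal D(S)$. This set is closed and convex, so it contains the mean of these tuples. Letting $m\to\infty$ completes the proof. ∎

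*Proof of Theorem 2.* Fix a small $\epsilon>0$ and a code for $X$ with distortions at most $D_j+\epsilon$. Rescale $S_i$ to have variance $v_i=\mathsf N_i-\theta_i-2\epsilon$. If $D_j\le\theta_i$, the Gaussian maximum-entropy bound gives
$$\tfrac1nh(S_i^n+\mathbf E_j)\le\tfrac12\log2\pi e(\mathsf N_i-\epsilon)<h(X_i|W),$$
so $j$ is good. Apply Proposition 1, undo the scaling and let $\epsilon\to0$. This gives (1).

With $\theta_i=\mathsf N_i/2$, both cases of (1) are at most $2s_i^2D_j/\mathsf N_i$. On a unicast network, take $\theta_i=D_j$ whenever $0<D_j<\mathsf N_i$, which gives $D'_j=s_i^2D_j/\mathsf N_i$. If $D_j=0$ or $D_j\ge\mathsf N_i$, any $\theta_i$ gives $D_j'\le s_i^2D_j/\mathsf N_i$. ∎

*Proof of Theorem 1, 2 ⇒ 1.* Apply Theorem 2 with $S=G_v$ and $c=1$. ∎

*Proof of Theorem 3.* For the first implication, apply Theorem 2 with constant $W$, $S=G_v$ and $\theta_i=\epsilon v_i/(1+\epsilon)$. It suffices that $\delta\le\min_i\theta_i$.

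For the second, let $S=X/\sqrt{1+\epsilon}$, so that $h(S_i)<\frac12\log2\pi ev_i$. By Lemma 2, there is $\delta$ such that $h(S_i+Z)<\frac12\log2\pi ev_i$ for every independent $Z$ with $\mathsf EZ^2\le2\delta$.

Take any code for $G_v$ with distortions at most $2\delta$, and let $Z$ be a uniformly chosen coordinate of $\mathbf E_j$. Subadditivity and concavity of entropy give $h(S_i^n+\mathbf E_j)\le n\,h(S_i+Z)$. Thus every destination is good in Proposition 1, applied to this code with constant $W$. It follows that $D\in\mathcal D(G_v)$ implies $D\in\mathcal D(S)$ when all entries of $D$ are at most $\delta$. Rescaling gives the claim. ∎

## V. Best-Case Network for a Given Source

We now build a network in which each input consists of a symbol and a long packet. The symbols are always delivered. The packets are delivered rarely, with a probability proportional to the reward $g$ of Lemma 4, evaluated at the symbols. The source $X$ earns the reward $\mathsf E_Pg$ by sending its quantized samples uncoded, while independent sources are limited by (2).

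**Proposition 2.** *Fix $m$, a probability vector $\lambda$, $v\in(0,\infty)^k$ and $\epsilon>0$. Let $r_i=\frac12\log(\mathsf N(X_i)/v_i)$. There are a single-hop unicast network with finite alphabets and a tuple $D\in\mathcal D(X)$, with entries in $(0,\epsilon]$, such that every $D'\in\mathcal D(G_v)$ satisfies*
$$\sum_i\lambda_i\,\tfrac12\log\frac{D_i'}{D_i}\ \ge\ \iota_\lambda([X]_m)-\lambda\cdot r-4\epsilon.\tag{5}$$

*Proof.* Let $A=[X]_m$, with law $P$, and take $g$ from Lemma 4. Inequality (2) is unchanged when a constant is added to $g$. We may therefore assume that $g>0$ and that $R=\mathsf E_Pg$ is as large as we wish. Define $D_i$ by
$$\tfrac12\log\frac{\mathsf N(X_i)}{D_i}=R+H(A_i)-2\epsilon.\tag{6}$$
Take $R$ so large that $D_i\le\epsilon$ and
$$h(X_i+Z_i|A_i)\le h(X_i|A_i)+\epsilon\tag{7}$$
for independent $Z_i\sim\mathcal N(0,D_i)$. This is possible by Lemma 2, applied in each of the finitely many cells. Next choose $Q$ with $e^Q$ an integer, $Q\ge2\max g$, and binary entropy $h_2(\max g/Q)\le\epsilon$.

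*The network.* Source node $i$ inputs a symbol $a_i$ from the alphabet of $A_i$ and a packet $z_i\in\{1,\dots,e^Q\}$. With probability $g(a_1,\dots,a_k)/Q$, every destination $i$ receives $Y_i=(a_i,z_i)$. Otherwise every destination $i$ receives $Y_i=(a_i,*)$. The source nodes receive nothing, and the inputs of the destinations have no effect.

*A code for $X$.* At each time, node $i$ sends $a_i=A_i$. Packets are then erased independently over time, and each packet link has capacity $R$. During each block, node $i$ uses its packet link to describe the preceding source block. The erasures are thus independent of the description being sent.

Both ends know $A_i$. By the conditional rate–distortion theorem [16], distortion $D_i$ is achievable at any rate above
$$I(X_i;X_i+Z_i|A_i)\le h(X_i)-H(A_i)+\epsilon-\tfrac12\log2\pi eD_i=R-\epsilon.$$
Here we used (7), the identity $h(X_i|A_i)=h(X_i)-H(A_i)$, and (6). The undescribed last block is negligible when many blocks are used. Hence $D\in\mathcal D(X)$.

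*A bound for $G_v$.* Take any code for $G_v$, with block length $n$ and distortions $D_i'$. The sources are independent and there is no feedback, so the symbols at time $t$ have a product law $\mu_t=\otimes_i\mu_{t,i}$. The probability of delivery at that time is $\mathsf E_{\mu_t}g/Q$. Therefore
$$H(Y_{i,t})\le H(\mu_{t,i})+\epsilon+\mathsf E_{\mu_t}g.$$
The rate–distortion converse gives $\frac n2\log(v_i/D_i')\le\sum_tH(Y_{i,t})$. Weighting by $\lambda_i$ and applying (2), we obtain
$$\sum_i\lambda_i\,\tfrac12\log\frac{v_i}{D_i'}\le\sum_i\lambda_iH(A_i)-\iota_\lambda(A)+R+2\epsilon.$$
This inequality extends to all of $\mathcal D(G_v)$. Substituting (6) gives (5). ∎

*Proof of Theorem 1, 1 ⇒ 2.* With $r$ as in Proposition 2, condition 2 says that some splitting $W$ has $I(X_i;W)\le r_i$ for all $i$. Suppose that it fails. By Lemma 3, $r\notin\mathcal I([X]_m)$ for some $m$.

This set is closed, convex and upward closed. Hence some probability vector $\lambda$ satisfies $\lambda\cdot r<\iota_\lambda([X]_m)$. For small $\epsilon$, the right side of (5) is positive, so $D'=D$ is impossible. Thus $D\in\mathcal D(X)\setminus\mathcal D(G_v)$. ∎

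*Proof of Corollary 1.* For any splitting $W$, the chain rule for relative entropy gives
$$\sum_i\tfrac12\log\frac{\sigma_i^2}{\mathsf N(X_i|W)}=\mathsf E\,\mathrm D(P_{X|W}\|P_{G_{\sigma^2}})=\mathrm D(P_X\|P_{G_{\sigma^2}})+I(X;W).\tag{8}$$
By Theorem 2 with $S=G_{\sigma^2}$, the left side is an upper bound on $\frac12\log\Gamma(X)$.

For the lower bound, apply Proposition 2 with $\lambda_i=1/k$ and $v=\sigma^2$. On that network $\Delta(X)>0$, because the outputs are finite. Letting $\epsilon\to0$, we find for every $m$ that
$$\tfrac12\log\Gamma(X)\ge\sum_i\tfrac12\log\frac{\sigma_i^2}{\mathsf N(X_i)}+\min_{W_m}\sum_iI([X_i]_m;W_m),$$
where $W_m$ ranges over the variables that split $[X]_m$. Lemma 3, applied to the minimizers, gives a splitting $W$ for which (8) is at most $\frac12\log\Gamma(X)$. ∎

Theorem 4 uses a familiar property of multiple-access channels [14]: a small input correlation $\rho$ has relative entropy of order $\rho^2$, but increases the information rate by order $\rho$. We pack many weakly correlated pairs into one pair of real numbers.

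*Proof of Theorem 4.* Let $(B_{1\ell},B_{2\ell})$, $\ell=1,\dots,M$, be independent pairs of standard Gaussian variables with correlation $\rho=M^{-2/3}$. Let $\Psi$ be an isomorphism of probability spaces from $\mathcal N(0,I_M)$ to the law of $|\mathcal N(0,1)|$. With independent uniform signs $\xi_1,\xi_2$, set
$$X_i=\xi_i\Psi(B_{i1},\dots,B_{iM}).$$
Then $X_1$ and $X_2$ are standard Gaussian and uncorrelated, and
$$\mathrm D(P_X\|P_{G_{(1,1)}})=-\tfrac M2\log(1-\rho^2)\longrightarrow0\qquad(M\to\infty).$$

Use $M+M'$ subchannels. Each outputs the sum of its two inputs plus standard Gaussian noise, and each input has average power at most one. Both destinations see all outputs. Independent sources produce independent inputs, which carry at most $\frac12\log3$ nats per subchannel. Hence
$$\Delta(G_{(1,1)})\ge3^{-(M+M')}.$$

For $X$, node $i$ recovers the variables $B_{i\ell}$ and sends them uncoded on the first $M$ subchannels. Their output $Y$ satisfies $I(X;Y)=\frac M2\log(3+2\rho)$. The remaining subchannels support any rate pair with $R_i<\frac{M'}2\log2$ and $R_1+R_2<\frac{M'}2\log3$. Let $V_i=\lfloor X_i/\delta\rfloor$, where $\delta$ is defined by
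$$\log(2\pi e/\delta^2)=\tfrac{M'}2\log3+I(X;Y)-1.$$

Fix $M$ and let $M'\to\infty$, so that $\delta\to0$. Then $H(V_i)=\frac12\log(2\pi e/\delta^2)+o(1)$, and lower semicontinuity of mutual information gives $I(V_1,V_2;Y)\ge I(X;Y)-o(1)$. Consequently,
$$H(V_i)=\tfrac{M'}4\log3+O(1),\qquad H(V_1,V_2|Y)\le\tfrac{M'}2\log3-1+o(1).$$
For large $M'$, the Slepian–Wolf rates $H(V_1|Y)$ and $H(V_2|V_1,Y)$ therefore lie strictly inside the supported region [15].

The destinations can thus recover both quantized sources with vanishing error probability. Confining their estimates to a ball of radius $O(\sqrt n)$ makes the effect of errors vanish, so both distortions are at most $\delta^2$. It follows that
$$\frac{\Delta(G_{(1,1)})}{\Delta(X)}\ge\frac{3^{-(M+M')}}{\delta^4}=\frac{(1+2\rho/3)^M}{(2\pi e^2)^2},$$
which tends to infinity with $M$. Finally, $\Delta(X)>0$ because the channel has finite capacity. ∎

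## VI. Conclusion

Together with [1], these results extend both of Shannon's comparisons to networks. Covariance determines a Gaussian source that is at least as hard as the given one. Entropy conditioned on a splitting variable determines the independent Gaussian sources that are at least as easy, and on unicast networks this condition is exact. Under multicast the comparison loses at most 3 dB, whatever the number of destinations. For independent components at high resolution, the distortion region of every network depends asymptotically on the sources only through their entropies.

Three questions remain open here. We have not shown that any loss is necessary under multicast, so the best constant in Theorem 2 is only known to lie in $[1,2]$. The largest gain over a *correlated* Gaussian source is determined only up to the covariance-dependent factor in Note 2. Finally, we have not treated the best-case counterpart of the worst-case noise theorem of [1], [2].

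## Appendix A: Proof of Lemma 1

Map each point with $q(\mathbf u+\mathbf s)>0$ to $(\mathbf x,\tau)=(\mathbf u+\mathbf s,\ t/q(\mathbf u+\mathbf s))$. The image is a Poisson process with intensity $q(\mathbf x)\,d\mathbf x\,d\tau$. This is a unit-rate process in $\tau$ with independent marks of density $q$. Its first point therefore has the stated law.

Given that point, the later points form the same process restricted to larger values of $\tau$. The points with $q(\mathbf u+\mathbf s)=0$ are independent of all these. Thus, in the original coordinates, the other points form a Poisson process with Lebesgue intensity on $\{t>\tau q(\mathbf u+\mathbf s)\}$. ∎

## Appendix B: Proof of Lemma 2

For a variable $Y$ with finite second moment,
$$h(Y)=\tfrac12\log2\pi+\tfrac12\mathsf EY^2-\mathrm D(P_Y\|\mathcal N(0,1)).$$
If $\mathsf EZ_n^2\to0$, then $S+Z_n\to S$ in distribution and the second moments converge. Relative entropy is weakly lower semicontinuous, so $\limsup_nh(S+Z_n)\le h(S)$. Taking $Z=0$ gives the reverse bound on the supremum. ∎

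## Appendix C: Proof of Lemma 3

Let $P_i$ be the law of $X_i$. Define random probability measures on $\mathbb R$ by
$$\mu_i^m=\sum_c\Pr([X_i]_m=c\mid W_m)\,P_i(\,\cdot\mid c),$$
where $c$ ranges over the cells of positive probability. Then
$$\mathsf E\mu_i^m=P_i,\qquad \mathsf E\,\mathrm D(\mu_i^m\|P_i)=I([X_i]_m;W_m).$$
Since $W_m$ splits $[X]_m$, the measure $\mathsf E\otimes_i\mu_i^m$ agrees with $P_X$ on every product of cells. It therefore converges weakly to $P_X$.

Given $\eta>0$, choose compact sets $K_\ell$ with $P_i(K_\ell^c)\le\eta4^{-\ell}$, $\ell\ge1$. By Markov's inequality, with probability at least $1-\eta$ we have $\mu_i^m(K_\ell^c)\le2^{-\ell}$ for all $\ell$. The measures satisfying these bounds form a weakly compact set. Hence the laws of $(\mu_1^m,\dots,\mu_k^m)$ are tight, and a subsequence converges in distribution to some $(\mu_1,\dots,\mu_k)$.

Taking products of probability measures is weakly continuous, so $\mathsf E\otimes_i\mu_i=P_X$. Let $W=(\mu_1,\dots,\mu_k)$, and draw $X$ from $\otimes_i\mu_i$ given $W$. Then $W$ splits $X$, and $I(X_i;W)=\mathsf E\,\mathrm D(\mu_i\|P_i)$. The function $\mathrm D(\cdot\|P_i)$ is nonnegative and lower semicontinuous, so the portmanteau theorem gives the claim. ∎

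## Appendix D: Proof of Lemma 4

Let $\mathcal K$ be the convex hull of the points
$$\big(\otimes_i\mu_i,\ H(\mu_1),\dots,H(\mu_k)\big),$$
where each $\mu_i$ ranges over the laws on the alphabet of $A_i$. It is a compact convex set in a finite-dimensional space. Its points with first coordinate $P$ correspond exactly to the vectors $(H(A_i|W))_i$ for which $W$ splits $A$. Thus $\mathcal I(A)$ is the sum of a compact convex set and the nonnegative orthant, and is closed and convex.

For a law $P'$ on the product alphabet, define
$$\Phi(P')=\max\{\lambda\cdot y:(P',y)\in\mathcal K\}.$$
This function is concave and upper semicontinuous on the simplex, so it is the infimum of its affine majorants. Choose a majorant whose value at $P$ is at most $\Phi(P)+\epsilon$, and write it as a constant minus $\mathsf E_{P'}g$. Then
$$\Phi(P')+\mathsf E_{P'}g\le\Phi(P)+\mathsf E_Pg+\epsilon\qquad\text{for all }P'.$$
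We have $\Phi(P)=\sum_i\lambda_iH(A_i)-\iota_\lambda(A)$, and $\Phi(\mu)\ge\sum_i\lambda_iH(\mu_i)$ for every product law $\mu$. This proves (2). ∎
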